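# Stable classes of simply-connected 4k-manifolds: exact sizes and a counterexample to the Q-form conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway, Crowley, Powell and Sixt found arbitrarily large families of stably diffeomorphic, homotopy inequivalent, simply-connected $4k$-manifolds, for $k\ge2$, which are stably parallelisable and have hyperbolic intersection form. We strengthen this in two ways. First, every positive integer is the exact number of homotopy types in such a stable class. Second, there are arbitrarily large families whose members have isomorphic cohomology rings with all coefficients, and bordant normal smoothings with isomorphic Q-forms. This disproves Crowley's Q-form conjecture in every dimension $4k\ge8$. We also prove a general bound on the failure of that conjecture, which our examples attain.

## 1. Introduction

Manifolds are smooth, closed and connected, except for bordisms. Fix $k\ge2$ and put $q=2k$. Let $W_g=\#_g(S^q\times S^q)$, and let $\mathbb H$ be the rank two hyperbolic form over $\mathbb Z$. A form is *hyperbolic* if it is isometric to some $\mathbb H^g$.

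Two $2q$-manifolds $M,N$ are *stably diffeomorphic* if $M\#W_g\cong N\#W_g$ for some $g$. Let $\mathcal S(M)$ be the set of diffeomorphism types of manifolds stably diffeomorphic to $M$, and $\mathcal S_h(M)$ the set of their homotopy types. These equivalences need not preserve orientation.

Let $B\to BSO$ be the normal $(q-1)$-type of a simply-connected $2q$-manifold [10]. Thus $B$ is simply connected and of finite type, and the fibre $F$ has $\pi_i(F)=0$ for $i\ge q$. A *smoothing* is a $2q$-manifold $M$ with a $q$-connected lift $\nu\colon M\to B$ of its normal Gauss map. Its *Q-form*, or extended symmetric form, is
$$\big(H_q(M),\ \lambda,\ \nu_*\colon H_q(M)\to H_q(B)\big),$$
where $\lambda$ is the intersection form. An isomorphism of Q-forms is an isometry commuting with the maps to $H_q(B)$.

In this setting Crowley's *Q-form conjecture* predicts that bordant smoothings with isomorphic Q-forms are diffeomorphic. See [1, Problem 11]; we follow the account in [12, §1.1].

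### Previous results

* Conway, Crowley, Powell and Sixt [4, Theorem 1.1] constructed, for each $n$, infinitely many stable classes of simply-connected, stably parallelisable $4k$-manifolds with hyperbolic intersection form and $|\mathcal S_h(M)|\ge n$. These manifolds are distinguished by their cohomology rings. A second family [4, Theorem 3.3] has isomorphic cohomology rings, but it is not stably parallelisable, and its homotopy stable classes have bounded size in each dimension. The Q-form distinguishes the members of both families.
* Nagy [12, Theorems 1.1, 1.2 and 1.5] proved the Q-form conjecture when $H_q(B)$ is free. Under that hypothesis he computed $|\mathcal S(M)|$ for intersection form $\mathbb H$. The answer, which covers the examples of [4], is always a power of $2$. See also [13] on realising isomorphisms of Q-forms.
* Infinite homotopy stable classes are known for infinite fundamental groups, both in dimensions $4k\ge8$ [5] and in dimension $4$ [7].

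### New results

**Theorem A.** *For every $k\ge2$ and $n\ge1$ there are infinitely many stable diffeomorphism classes of simply-connected, stably parallelisable $4k$-manifolds $M$ with hyperbolic intersection form and*
$$|\mathcal S(M)|=|\mathcal S_h(M)|=n.$$

**Theorem B.** *Write $2k=\ell m$ with $\ell$ even and $m\ge2$; for example, $\ell=2$ and $m=k$. Let $p>2k$ be a prime with $\gcd(p-1,2m-1)=1$. There are $(\ell-1)$-connected, stably parallelisable $4k$-manifolds $M_t$, for $t\in(\mathbb Z/p^2)^\times$, with intersection form $\mathbb H$ and with mutually bordant smoothings over a common normal $(q-1)$-type, such that the following hold.*

1. *$M_s$ and $M_t$ are homotopy equivalent if and only if $s=\pm t$, and then they are diffeomorphic. Moreover $|\mathcal S(M_t)|=|\mathcal S_h(M_t)|=p(p-1)/2$.*
2. *If $s\equiv t \pmod p$, then $M_s$ and $M_t$ have isomorphic Q-forms.*
3. *If $s\equiv t\pmod p$, there are graded ring isomorphisms $H^*(M_t;R)\cong H^*(M_s;R)$, natural in the commutative ring $R$. They commute with the Steenrod operations at every prime.*

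There are infinitely many admissible primes, for instance all large $p\equiv2\pmod{2m-1}$. The $p$ manifolds $M_t$ with $t\equiv1\pmod p$ have bordant smoothings and isomorphic Q-forms, yet no two are homotopy equivalent. So **the Q-form conjecture is false in every dimension $4k\ge8$**, and the freeness hypothesis in [12] cannot be dropped.

The upper bounds in Theorems A and B come from the following extension of [12, Theorem 1.1].

**Theorem C.** *Let $\nu\colon M\to B$ be a smoothing of a simply-connected $4k$-manifold, $k\geq 2$, and let $T$ be the torsion subgroup of $H_q(B)$. The smoothings that are bordant to $\nu$ and have Q-form isomorphic to that of $\nu$ represent at most $|\Lambda^2T|\cdot|T/2T|$ diffeomorphism types. If the intersection form of $M$ is even, they represent at most $|\Lambda^2T|$.*

So for even forms, the bordism class and the Q-form determine the manifold whenever $T$ is cyclic. In Theorem B we have $T=(\mathbb Z/p)^2$, and the bound $|\Lambda^2T|=p$ is attained.

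Stable classes of simply-connected $4k$-manifolds are finite. In substance this is due to Crowley and Sixt [6]; we deduce it from Theorem C in §3. Hence Theorem A determines all possible values of $|\mathcal S(M)|$ and $|\mathcal S_h(M)|$.

## 2. Surgery preliminaries

We use four known facts.

**(F1)** Let $Y$ be simply connected and of finite type. Every stably framed $2q$-manifold over $Y$ is framed bordant over $Y$ to one whose map to $Y$ is $q$-connected [10, Proposition 4].

**(F2)** If $M,M'$ are bordant smoothings, there is a diffeomorphism $M'\#W_h\to M\#W_g$ compatible with the smoothings [10, Theorem 2 and Corollary 3]. Here $W_g$ and $W_h$ carry the bounding structure, which is zero on $H_q$. If $b_q(M)=b_q(M')$, then $g=h$.

**(F3)** If $\nu\colon N\#W_g\to B$ is a smoothing, then $N$ has a smoothing $\nu_N$ that is bordant to $\nu$ and satisfies $\nu\simeq\nu_Nc$, where $c\colon N\#W_g\to N$ is the collapse map [6, proof of Lemma 2.2].

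Indeed, since $\pi_q(F)=0$, the structure extends over the trace of the standard surgeries on $W_g$. This trace is homotopy equivalent to $N\vee\bigvee S^q$. The spheres are null-homotopic in $B$ because $\pi_q(B)\to\pi_q(BSO)$ is injective.

**(F4)** Every isometry of $H_q(W_g)$ is induced by a diffeomorphism of $W_g$ fixing a disc (Wall; see [9, Theorem 2]).

By (F2) and (F3), $\mathcal S(M)$ consists of the manifolds that have the same $b_q$ as $M$ and admit a smoothing bordant to a given smoothing of $M$.

For a smoothing $\nu\colon X\to B$, put $H(X)=H_q(X)/\mathrm{torsion}$, and let $K(X)\subset H(X)$ be the image of $\ker\nu_*$.

A *lagrangian* is a totally isotropic direct summand of half rank. In an even unimodular lattice, any basis of a totally isotropic direct summand of rank $r$ extends to a hyperbolic basis of a sublattice $\mathbb H^r$. An even unimodular lattice of signature zero is hyperbolic.

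**Lemma 1.** *Let $\nu\colon X\to B$ be a smoothing.*

(a) *The form $\lambda$ is even on $K(X)$.*

(b) *If $P\subset K(X)$ is isometric to $\mathbb H^g$, there is a decomposition $X\cong X_P\#W_g$ in which $H_q(W_g)$ maps onto $P$.*

(c) *If two such sublattices $P,P'$ have a common lagrangian, then $X_P\cong X_{P'}$ for any choices of decompositions. In particular, $X_P$ depends only on $P$.*

*Proof.* By the relative Hurewicz theorem, each class in $\ker\nu_*$ is represented by a sphere that is null-homotopic in $B$. Since $X$ is simply connected and $q\ge4$, we may take it embedded. Its normal bundle is stably trivial, hence a multiple of $TS^q$ in $\pi_{q-1}(SO_q)$. So its Euler number is even, and the bundle is trivial if that number is zero. This proves (a).

For (b), represent a hyperbolic basis of $P$ by such spheres. Use the Whitney trick to make their geometric and algebraic intersections agree. Each dual pair then has a punctured $S^q\times S^q$ as a neighbourhood.

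For (c), use (F4) to arrange that the spheres $S^q\times *$ of both decompositions represent the same basis of the common lagrangian. Attach handles to $X\times[0,1]$, with standard framings, along the spheres $S^q\times *$ of the first decomposition in $X\times0$, and along the spheres $*\times S^q$ of the second in $X\times1$.

The result is a simply-connected bordism from $X_P$ to $X_{P'}$. It has $g$ handles of index $q$ and $g$ of index $q+1$, and their intersection matrix is the identity. It is therefore an h-cobordism, and so a product. ∎

### Framed examples

Call a space $Y$ *admissible* if it is simply connected and of finite type, $\pi_i(Y)=0$ for $i\ge q$, and $H_{q-1}(Y)=0$. Put $B_Y=Y\times BO\langle q\rangle$, where $BO\langle q\rangle$ is the $q$-connected cover, and map it to $BSO$ through the second factor. Then $H_q(B_Y)=H_q(Y)$.

A stably framed $2q$-manifold with a $q$-connected map to $Y$ has normal $(q-1)$-type $B_Y$, and defines a smoothing. We call this a *framed smoothing*.

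For any smoothing over $B_Y$, we also write $\nu$ for the component in $Y$. This component is a $(q-1)$-st Postnikov section. Cohomology classes on $Y$ and their pullbacks will have the same names.

**Lemma 2.** *Let $X$ be a framed smoothing over an admissible $Y$.*

(a) *Every smoothing $N$ bordant to $X$ is stably parallelisable and has hyperbolic intersection form. The group $H^q(N)$ is free, and $H^q(N;R)=H^q(N)\otimes R$.*

(b) *Let $E\subset H^q(X)$ be a hyperbolic sublattice whose annihilator in $H_q(X)$ lies in $\ker\nu_*$. Then $X\cong N\#W_g$ for a smoothing $N$ bordant to $X$, with $c^*H^q(N)=E$ and $\nu\simeq\nu_Nc$.*

*Proof.* (a) We have $H^{q+1}(N)\cong H_{q-1}(N)\cong H_{q-1}(Y)=0$. This gives the assertions about $H^q$.

By (F2), $N\#W_g\cong X\#W_h$. So $N$ has even intersection form of signature zero, and $N$ minus a disc is stably parallelisable. The remaining obstruction to a stable framing lies in $\pi_{4k-1}(SO)=\mathbb Z$. It is a rational multiple of the signature [8, proof of Theorem 3.1], so it vanishes.

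(b) The annihilator is even and unimodular of signature zero, hence hyperbolic. Apply Lemma 1(b) and (F3). ∎

We also need a part of Cartan's computation [2]. Let $p>q$ be prime and $\ell\geq 2$ even. In degrees below $\ell+2p-2$,
$$H^*(K(\mathbb Z/p,\ell);\mathbb F_p)=\mathbb F_p[a]\otimes\Lambda[\beta a],\qquad \beta(a^i)=ia^{i-1}\beta a .$$
This has the following consequence.

**(F5)** In positive degrees at most $q$, the integral homology of $K(\mathbb Z/p,\ell)$ is $\mathbb Z/p$ in each degree $i\ell$, where it is detected by $a^i$, and is zero otherwise.

## 3. Proof of Theorem C

The homomorphism $\delta$ below is a concrete version of the boundary automorphism invariant of [6].

Put
$$H_g=H(M)\oplus\mathbb H^g=H(M\#W_g),\qquad K_g=K(M)\oplus\mathbb H^g=K(M\#W_g).$$
Let $G_g$ be the group of isometries $\sigma$ of $H_g$ with $(\sigma-1)H_g\subset K_g$. Extending by the identity gives a group $G=\bigcup_gG_g$.

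For $\sigma\in G_g$, Lemma 1 defines a manifold
$$M_\sigma=(M\#W_g)_{\sigma(\mathbb H^g)}.$$
Its diffeomorphism type does not change when $g$ is increased.

Let $M'$ be a smoothing bordant to $M$, and let $\psi\colon H_q(M)\to H_q(M')$ be an isomorphism of Q-forms. Take $\phi\colon M'\#W_g\to M\#W_g$ from (F2). Then $\phi_*(\psi\oplus1)$ defines an element $\sigma\in G_g$ with $M'\cong M_\sigma$. So it suffices to count the manifolds $M_\sigma$.

Consider the subgroup
$$G^0=\{\rho\in G: M_{\sigma\rho}\cong M_\sigma\text{ for all }\sigma\in G\}.$$
The number of diffeomorphism types among the $M_\sigma$ is at most $[G:G^0]$. Clearly $G^0$ contains every $\rho\in G_g$ that preserves $\mathbb H^g$. By Lemma 1(c), it also contains every $\rho\in G_g$ that preserves a lagrangian of $\mathbb H^g$.

For a homomorphism $a\colon\mathbb Z^r\to H_g$, define $a^*\colon H_g\to\mathbb Z^r$ by $a^*v\cdot x=\lambda(v,ax)$.

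**Step 1: a homomorphism $\delta$ with small image.** Choose a basis $h_i$ of $H(M)$ and integers $d_i\ge0$ such that the $d_ih_i$ span $K(M)$. Extend it by the standard basis of $\mathbb H^g$, with $d_i=1$ for the new vectors. Regard this basis as an isomorphism $h$ from a standard free module to $H_g$, and let $J=h^*h$ be its Gram matrix.

By unimodularity, each $\sigma\in G_g$ has a unique expression $\sigma=1+hsh^*$ with $s$ an integer matrix. The matrix of $\sigma^{-1}=\sigma^*$ is $s^{\mathsf T}$. The matrix of $\sigma\sigma'$ is $s+s'+sJs'$.

The condition $\sigma\in G_g$ gives $d_i\mid s_{ij}$. Applied to $\sigma^{-1}$, it gives $d_j\mid s_{ij}$. Hence $d_id_j$ divides $(sJs')_{ij}$, and
$$\delta(\sigma)=(s_{ij}\bmod d_id_j)_{i,j}$$
is a homomorphism. Its $(i,j)$ entry vanishes if $d_i$ or $d_j$ is $0$ or $1$. In particular $\delta$ is defined on all of $G$.

If $d_i,d_j\ge2$, the $(i,j)$ entry is a multiple of $\operatorname{lcm}(d_i,d_j)$, so it takes at most $\gcd(d_i,d_j)$ values. Also $\delta(\sigma)^{\mathsf T}=\delta(\sigma^{-1})=-\delta(\sigma)$.

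On the diagonal, the identity $s+s^{\mathsf T}+sJs^{\mathsf T}=0$ gives, for $d_i\neq0$,
$$2s_{ii}=-d_i^2\lambda(v_i,v_i),\qquad v_i=\sum_j(s_{ij}/d_i)h_j .$$
So the $(i,i)$ entry takes at most two values. It is zero if $d_i$ is odd or $\lambda$ is even.

The group $\bigoplus_{d_i\neq0}\mathbb Z/d_i$ is the torsion subgroup of
$$H(M)/K(M)\cong H_q(B)/\nu_*(\operatorname{Tors}H_q(M)),$$
so it is a quotient of $T$. Therefore $|\operatorname{im}\delta|\le|\Lambda^2T|\cdot|T/2T|$, and $|\operatorname{im}\delta|\le|\Lambda^2T|$ if $\lambda$ is even.

**Step 2: $\ker\delta\subset G^0$.** Let $\sigma\in G_g$ satisfy $\delta(\sigma)=0$. Let $b\colon\mathbb Z^r\to H_g$ be given by the basis of $K_g$ consisting of the nonzero $d_ih_i$. Then $\sigma=1+bAb^*$ for an integer matrix $A$.

Put $a=bA$. The map $b$ is injective and $b^*$ is rationally surjective, so $\sigma^*\sigma=1$ gives
$$A+A^{\mathsf T}+a^*a=0. \tag{1}$$

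Write $H_{g+r}=H_g\oplus\mathbb Z^r\oplus\mathbb Z^r$, where $(v,x,y)$ has square $\lambda(v,v)+2x\cdot y$. Given $e\colon\mathbb Z^r\to K_g$ and an integer matrix $C$ with $C+C^{\mathsf T}=e^*e$, define the Eichler–Siegel transformations
$$U_{e,C}(v,x,y)=(v+ex,\ x,\ y-e^*v-Cx),$$
$$U'_{e,C}(v,x,y)=(v+ey,\ x-e^*v-Cy,\ y).$$
Expanding squares shows that these are isometries, and they lie in $G_{g+r}$. If $L$ is a lagrangian of $\mathbb H^g$, they preserve $L\oplus0\oplus\mathbb Z^r$ and $L\oplus\mathbb Z^r\oplus0$ respectively. So they lie in $G^0$.

By Lemma 1(a) there is an integer matrix $D$ with $D+D^{\mathsf T}=b^*b$. By (1), the transformation $U_{a,-A^{\mathsf T}}$ is defined. For $v\in H_g$ we compute
$$(v,0,0)\ \xrightarrow{\,U'_{-b,D}\,}\ (v,b^*v,0)\ \xrightarrow{\,U_{a,-A^{\mathsf T}}\,}\ (\sigma v,b^*v,0)\ \xrightarrow{\,U'_{\sigma b,D}\,}\ (\sigma v,0,0).$$
The composite therefore equals $\sigma\oplus\rho$ for some isometry $\rho$ of $\mathbb H^r$. Both $\sigma\oplus\rho$ and $1\oplus\rho$ lie in $G^0$, so $\sigma\in G^0$.

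Thus $[G:G^0]\le|\operatorname{im}\delta|$, which proves Theorem C. ∎

**Corollary 3** (compare [6]). *The stable class of a simply-connected $4k$-manifold, $k\ge2$, is finite.*

*Proof.* By Theorem C it suffices to show that a bordism class contains only finitely many Q-forms with given $b_q$. The group $H_q(M)$ is fixed up to isomorphism, and it has finitely many homomorphisms to $T$. So we need only count tuples $(H,\lambda,x_1,\dots,x_r)$, where $H=H(M)$ and the $x_i\in H$ are dual to the pullbacks of a basis of $\operatorname{Hom}(H_q(B),\mathbb Z)$.

The $x_i$ are a basis of a direct summand. Their Gram matrix is a bordism invariant, and we may take it to be $0_s\oplus S$ with $\det S\ne0$. Choose $y_1,\dots,y_s$ with $\lambda(y_i,x_j)=\delta_{ij}$. After adding combinations of $x_1,\dots,x_s$ to the $y_i$, all $\lambda(y_i,y_j)$ lie in $\{0,1\}$.

The span $L$ of the $x_i$ and $y_j$ now has one of finitely many Gram matrices, each of determinant $\pm\det S$. Its complement $L^\perp$ has fixed rank and satisfies $0<|\det L^\perp|\le|\det S|$. So $L^\perp$ has finitely many possible isometry types [3, Chapter 9, Theorem 1.1]. Finally, $H$ lies between $L\oplus L^\perp$ and its dual, which leaves finitely many possibilities. ∎

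## 4. Proof of Theorem B

Fix $\ell,m,p$ as in the theorem. Note that $p>q\ge2m$.

### 4.1. A secondary invariant

The following invariant is a functional cup product, in the style of Steenrod and Massey.

**Lemma 4.** *Let $X$ be a CW complex with classes $\zeta\in H_{2q}(X;\mathbb Z)$, $a\in H^\ell(X;\mathbb F_p)$ and $z\in H^\ell(X;\mathbb Z)$. Let $u,v\in H^q(X;\mathbb Z)$ reduce mod $p$ to $a^m$ and $a^{m-1}z$ respectively. One can assign to these data an element $\Theta(\zeta,a,z;u,v)\in\mathbb F_p$ with the following properties.*

(i) *For $h\colon X'\to X$ and $\zeta'\in H_{2q}(X')$,*
$$\Theta(\zeta',h^*a,h^*z;h^*u,h^*v)=\Theta(h_*\zeta',a,z;u,v).$$

(ii) *For $u',v'\in H^q(X;\mathbb Z)$,*
$$\Theta(\zeta,a,z;u+pu',v+pv')=\Theta(\zeta,a,z;u,v)+\langle(m-1)u'v-m\,uv',\zeta\rangle .$$

(iii) *For $\epsilon,\epsilon'\in\{\pm1\}$,*
$$\Theta(\epsilon\epsilon'\zeta,\ \epsilon a,\ \epsilon'z;\ \epsilon^mu,\ \epsilon^{m-1}\epsilon'v)=\Theta(\zeta,a,z;u,v).$$

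*Proof.* On $Z=K(\mathbb Z/p,\ell)\times K(\mathbb Z,\ell)$, consider the universal mod $p$ classes $x=a^m$ and $y=a^{m-1}z$. They satisfy
$$m\,x\,\beta y-(m-1)\,\beta x\;y=0,$$
since both terms equal $m(m-1)a^{2m-2}(\beta a)z$.

Fix integral singular cochains $\xi,\eta$ on $Z$ whose reductions represent $x,y$. Write $d\xi=p\xi'$ and $d\eta=p\eta'$. By the relation above, we can fix a mod $p$ cochain $\omega$ with
$$d\omega=m\,\xi\cup\eta'-(m-1)\,\xi'\cup\eta \pmod p.$$

Given the data on $X$, choose a map $X\to Z$ classifying $(a,z)$ and pull these cochains back. Since $u,v$ lift $x,y$, there are integral cochains $\alpha,\gamma$ on $X$ such that $\xi-p\alpha$ and $\eta-p\gamma$ are cocycles representing $u$ and $v$. Then $d\alpha=\xi'$ and $d\gamma=\eta'$. As $q$ is even,
$$\vartheta=m\,\xi\cup\gamma-(m-1)\,\alpha\cup\eta-\omega$$
is a mod $p$ cocycle. Put $\Theta_0=\langle\vartheta,\zeta\rangle$.

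Two choices of $\alpha$ differ by an integral cocycle whose class $w$ satisfies $pw=0$. The resulting values of $\Theta_0$ differ by a multiple of the integer $\langle wv,\zeta\rangle$, which is zero because $w$ is torsion. The same argument applies to $\gamma$. So $\Theta_0$ depends only on $\zeta,u,v$ and the map to $Z$, and it is natural for maps over $Z$.

Applying this naturality to the two inclusions $X\to X\times[0,1]$ shows that only the homotopy class of the map to $Z$ matters. That class is determined by $(a,z)$. Hence $\Theta_0$ is well defined and satisfies (i).

For the lifts $u+pu'$ and $v+pv'$, subtract cocycles representing $u'$ and $v'$ from $\alpha$ and $\gamma$. This gives (ii) for $\Theta_0$.

Finally, let $\Theta$ be the average of $\Theta_0$ over the four substitutions in (iii). This makes sense because $p$ is odd. The correction term in (ii) is unchanged by each substitution, since $\epsilon^m\cdot\epsilon^{m-1}\epsilon'\cdot\epsilon\epsilon'=1$. So $\Theta$ satisfies (i), (ii) and (iii). ∎

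We write $\Theta(u,v)$ when $\zeta,a,z$ are understood.

### 4.2. A homotopy invariant modulo $p^2$

Let $P$ be the $(q-1)$-st Postnikov section of $S^\ell$, and put
$$Y=K(\mathbb Z/p,\ell)\times P.$$
Let $a\in H^\ell(Y;\mathbb F_p)$ and $z\in H^\ell(Y;\mathbb Z)$ be the fundamental classes of the two factors. Since $S^\ell\to P$ is $q$-connected, $P$ has the homology of $S^\ell$ through degree $q$. In particular $z^2=0$.

By (F5) and the Künneth theorem, $Y$ is admissible, and evaluation of $x=a^m$ and $y=a^{m-1}z$ gives an isomorphism
$$(x,y)\colon H_q(Y)\xrightarrow{\ \cong\ }(\mathbb Z/p)^2. \tag{2}$$

Let $M$ be a smoothing over $B_Y$ that is bordant to a framed one and satisfies
$$b_q(M)=2,\qquad\langle a^{2m},[M]\rangle=0,\qquad\langle a^{2m-1}z,[M]\rangle=1. \tag{3}$$
A *marking* of $M$ is a triple $(\zeta,a_1,z_1)$, where $\zeta$ generates $H_{2q}(M)$, $z_1$ generates $H^\ell(M)\cong\mathbb Z$, and $a_1\in H^\ell(M;\mathbb F_p)$ satisfies
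$$\langle a_1^{2m},\zeta\rangle=0,\qquad\langle a_1^{2m-1}z_1,\zeta\rangle=1.$$

*The only markings are the four triples $(\epsilon\epsilon'[M],\epsilon a,\epsilon'z)$.* To see this, write $z_1=\pm z$ and $a_1=ia+jz$. The second condition gives $i^{2m-1}=\pm1$. Since $\gcd(p-1,2m-1)=1$, it follows that $i=\pm1$. The first condition then gives $2m\,i^{2m-1}j=0$, so $j=0$. The sign of $\zeta$ is now determined.

Fix a marking, and use it to form $x$, $y$ and the intersection form. Then $x^2=y^2=0$ and $xy=1$ in $\mathbb H\otimes\mathbb F_p$. The isotropic vectors of this plane lie on its two axes. So there is a hyperbolic basis $(e,f)$ of $H^q(M)$, unique up to a common sign, such that
$$x=\bar t\,e,\qquad y=\bar t^{-1}f\qquad\text{for some }\bar t\in\mathbb F_p^\times. \tag{4}$$

Choose an integer $t$ lifting $\bar t$ and an integer $t'$ with $tt'\equiv1\pmod{p^2}$. By Lemma 4(ii), $\Theta(te,t'f)$ depends only on $t$ modulo $p^2$. Replacing $(t,t')$ by $(t(1+pj),t'(1-pj))$ changes it by
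$$(m-1)j+mj=(2m-1)j.$$
Since $p\nmid 2m-1$, there is a unique lift $t\in(\mathbb Z/p^2)^\times$ of $\bar t$ with $\Theta(te,t'f)=0$. Define
$$\tau(M)=\pm t\ \in\ (\mathbb Z/p^2)^\times/\{\pm1\}.$$

Changing the common sign of $(e,f)$ changes $t$ to $-t$. If the marking is changed by $(\epsilon,\epsilon')$, we may use the basis $(\epsilon^me,\epsilon^{m-1}\epsilon'f)$, and Lemma 4(iii) gives the same $t$. So $\tau(M)$ is independent of all choices.

A homotopy equivalence, of either degree, carries markings to markings. By Lemma 4(i), **$\tau(M)$ is an invariant of the unoriented homotopy type of $M$.**

### 4.3. Realising all values

As in [4], we start from a product of spheres and remove the complement of a suitable hyperbolic plane.

Let $X_0=(S^\ell)^{2m}$, with a stable framing and standard degree $\ell$ classes $z_1,\dots,z_{2m}$. Map $X_0$ to $P$ through the last factor. Map it to $K(\mathbb Z/p,\ell)$ by the class
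$$a=\tfrac1{(2m-1)!}\,z_1+z_2+\dots+z_{2m-1}.$$
Then $\langle a^{2m},[X_0]\rangle=0$ and $\langle a^{2m-1}z,[X_0]\rangle=1$. By (F1), $X_0$ is bordant to a framed smoothing $X_1$, which has the same two numbers.

Choose integral lifts $u,v\in H^q(X_1)$ of $x,y$. Then $u^2\equiv v^2\equiv0$ and $uv\equiv1$ modulo $p$. Replace them by
$$u+p(iu+jv),\qquad v+p(i'u+j'v).$$
Modulo $p^2$, this changes $u^2$, $v^2$ and $uv$ by $2pj$, $2pi'$ and $p(i+j')$ respectively. It changes $\Theta(u,v)$ by $(m-1)i-mj'$. Since $p\nmid2(2m-1)$, we can arrange that
$$u^2\equiv v^2\equiv0,\quad uv\equiv1\pmod{p^2},\qquad\Theta(u,v)=0.$$

Put $X=X_1\#W_2$, and pull $u,v$ back to $X$. Let $\epsilon_1,\phi_1,\epsilon_2,\phi_2$ be a hyperbolic basis of $H^q(W_2)$.

Given a unit modulo $p^2$, choose an integer representative $t$ and an integer $t'$ with $tt'\equiv1\pmod{p^2}$. Since the form is even, there are integers $A,C,D$ with
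$$(t'u)^2=-2p^2A,\qquad(t'u)(tv)=1-p^2C,\qquad(tv)^2=-2p^2D.$$
Define
$$e_t=t'u+p(\epsilon_1+A\phi_1),\qquad f_t=tv+p(C\phi_1+\epsilon_2+D\phi_2).$$
Then $e_t^2=f_t^2=0$ and $e_tf_t=1$. Moreover $te_t$ and $t'f_t$ reduce to $x$ and $y$.

Modulo $p^2$, the classes $te_t$ and $t'f_t$ differ from $u$ and $v$ by elements of $pH^q(W_2)$. As $H^q(W_2)$ is orthogonal to $u$ and $v$, Lemma 4 gives
$$\Theta(te_t,t'f_t)=\Theta(u,v)=0.$$

By (2), the annihilator of $\langle e_t,f_t\rangle$ lies in $\ker\nu_*$. Lemma 2(b) gives a decomposition $X\cong M_t\#W_g$ whose collapse map $c_t$ satisfies $c_t^*H^q(M_t)=\langle e_t,f_t\rangle$.

The smoothing $M_t$ is bordant to $X$ and satisfies (3). It is $(\ell-1)$-connected, and it is stably parallelisable by Lemma 2(a). Lemma 4(i), applied to $c_t$, gives
$$\tau(M_t)=\pm t. \tag{5}$$

Under (2), the Q-form of $M_t$ is $\mathbb H$ with the homomorphism $(te,t^{-1}f)$ modulo $p$. This depends only on $t$ modulo $p$, which proves part 2 of Theorem B.

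### 4.4. The exact count

Every member of $\mathcal S(M_1)$ has a smoothing bordant to $X$, and this smoothing satisfies (3). By (4), its Q-form is determined up to isomorphism by $\pm\bar t$. So there are at most $(p-1)/2$ Q-forms.

By Theorem C, each Q-form accounts for at most $|\Lambda^2((\mathbb Z/p)^2)|=p$ diffeomorphism types. Hence $|\mathcal S(M_1)|\le p(p-1)/2$.

By (5), there are surjections
$$\mathcal S(M_1)\longrightarrow\mathcal S_h(M_1)\xrightarrow{\ \tau\ }(\mathbb Z/p^2)^\times/\{\pm1\}.$$
The last set has $p(p-1)/2$ elements, so both maps are bijections. This proves part 1.

### 4.5. Cohomology rings

The map $c_t^*$ identifies $H^*(M_t;R)$ with a subring $A_t\subset H^*(X;R)$. This subring is $Re_t\oplus Rf_t$ in degree $q$, and is the whole group in every other degree.

Suppose $s\equiv t\pmod p$. Then $e_s-e_t$ and $f_s-f_t$ lie in $pH^q(X;\mathbb Z)$. Define an $R$-linear isomorphism $\psi\colon A_t\to A_s$ by $e_t\mapsto e_s$ and $f_t\mapsto f_s$, and by the identity outside degree $q$. It is natural in $R$. To check that it is multiplicative, we need only consider products in which a factor or the result has degree $q$.

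* *Both factors have degree $q$.* These products are preserved because both bases are hyperbolic.
* *The factors have positive degrees adding up to $q$.* The product comes from $H^q(Y;R)=\operatorname{Hom}(H_q(Y),R)$, so it is killed by $p$. It therefore equals $re_t+r'f_t$ with $pr=pr'=0$, and $\psi$ fixes it.
* *One factor has degree $q$ and the other has degree $i$, with $0<i<q$.* The latter is $\nu^*b$ for some $b\in H^i(Y;R)$. For $w\in H^q(X;\mathbb Z)$,
$$\nu_*\big((\nu^*b\cup w)\cap[X]\big)=b\cap\nu_*(w\cap[X]).$$
The right side is killed by $p$, by (2), and $\nu_*$ is injective on $H_{q-i}(X;R)$. Hence $\nu^*b\cup pw=0$. So $\nu^*b$ has the same products with $e_t,f_t$ as with $e_s,f_s$.

Thus $\psi$ is a ring isomorphism.

For $R=\mathbb F_p$ we have $A_t=A_s$ and $\psi$ is the identity, so it commutes with Steenrod operations.

For a prime $p'\ne p$ we have $H^q(Y;\mathbb F_{p'})=0$. So on $X$ all operations of positive degree into degree $q$ vanish. Since $X$ is stably parallelisable, operations out of degree $q$ are Poincaré dual to the conjugate operations into degree $q$, and they vanish too. So $\psi$ again commutes with all operations. This completes the proof of Theorem B. ∎

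**Remark (optimal connectivity).** For even $k$ we may take $\ell=k$, which gives $(k-1)$-connected examples. For this class of manifolds, no higher connectivity allows unbounded stable classes.

Indeed, let $M$ be $k$-connected and stably parallelisable, with $H_q(M)\cong\mathbb Z^2$. Then $\pi_q(B)=0$, so $H_q(B)$ is a quotient of the cokernel of $\pi_q(M)\to H_q(M)$. By the Freudenthal theorem and the Atiyah–Hirzebruch spectral sequence, this cokernel is killed by $c_k=\prod_{i=1}^k|\pi_i^s|$. There are thus at most $c_k^4$ Q-forms, and Theorem C gives $|\mathcal S(M)|\le c_k^5$.

## 5. Proof of Theorem A

Choose a prime $p>q$ with $p\equiv1\pmod{2n}$. Let $U\subset\mathbb F_p^\times$ be the subgroup of index $n$, and put $r=|U|$. Then $-1\in U$ and $r\ge2$.

We first build an admissible space $Y$ with $\operatorname{Tors}H_q(Y)=\mathbb Z/p$, on which the self-equivalences of $Y$ act exactly through $U$. We then classify certain null-bordant smoothings by an invariant in $\mathbb F_p^\times/U$. This invariant is a simply-connected analogue of the bias invariant used by Kreck and Schafer [11].

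### 5.1. A space with prescribed symmetry

Let $L$ be the free abelian group on symbols $l_s$, $s\in U$, and put $V=L\oplus(\mathbb Z/p)w$. By (F5) and the Künneth theorem, $H_{q-1}(K(V,2))=0$.

Pontryagin multiplication gives an $\operatorname{Aut}(V)$-equivariant map from the symmetric power:
$$S^kV=S^kL\oplus\bigoplus_{i=1}^k(S^{k-i}L/p)\,w^i\ \longrightarrow\ H_q(K(V,2)).$$
This map is injective. Indeed, $H_*(K(L,2))$ is the divided power algebra on $L$, we have $\langle a^i,w^i\rangle=i!$ in $K(\mathbb Z/p,2)$, and $p>k$.

Let $Q\subset S^kV$ be generated by
$$\alpha_s=p\,l_s^k+l_s^{k-1}w\quad(s\in U),\qquad\theta=\sum_{s\in U}s\,l_s^{k-1}w .$$
Then $Q=\bigoplus_s\mathbb Z\alpha_s\oplus(\mathbb Z/p)\theta$.

**Lemma 5.** *The scalars by which automorphisms of $V$ preserving $Q$ act on $\theta$ are exactly the elements of $U$.*

*Proof.* For $\chi\in U$, the automorphism $l_s\mapsto l_{s/\chi}$, $w\mapsto w$ permutes the $\alpha_s$ and sends $\theta$ to $\chi\theta$.

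Conversely, let $g$ preserve $Q$, and write $gw=uw$ and $g\theta=\chi\theta$. The induced automorphism of $L=V/\mathrm{torsion}$ preserves the rational span of the $l_s^k$. Since $k\ge2$, a linear form whose $k$-th power lies in this span is a multiple of a single $l_s$. Hence
$$gl_s=\epsilon_sl_{\pi(s)}+c_sw$$
for some signs $\epsilon_s$, some $c_s\in\mathbb F_p$ and some permutation $\pi$ of $U$.

Modulo terms divisible by $w^2$,
$$g\alpha_s-\epsilon_s^k\alpha_{\pi(s)}\equiv\epsilon_s^{k-1}(u-\epsilon_s)\,l_{\pi(s)}^{k-1}w .$$
The left side is a torsion element of $Q$, so it is a multiple of $\theta$. But $\theta$ involves $r\ge2$ distinct monomials. So this multiple is zero, and $u=\epsilon_s=\pm1$.

Comparing coefficients of $l_{\pi(s)}^{k-1}w$ in $g\theta=\chi\theta$ now gives $\chi=\pm s/\pi(s)\in U$. ∎

Put $\Pi=H_q(K(V,2))/Q$. The quotient map is an element of
$$\operatorname{Hom}(H_q(K(V,2)),\Pi)=H^q(K(V,2);\Pi).$$
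Let $Y$ be the homotopy fibre of the corresponding map $K(V,2)\to K(\Pi,q)$. Its only possibly nonzero homotopy groups are $\pi_2(Y)=V$ and $\pi_{q-1}(Y)=\Pi$.

Since $H_{q+1}(K(\Pi,q))=0$, the Serre exact sequence reads
$$0\to H_q(Y)\to H_q(K(V,2))\to\Pi\to H_{q-1}(Y)\to0 .$$
So $Y$ is admissible and $H_q(Y)=Q$.

A self-equivalence of $Y$ induces an automorphism of $V$ preserving $Q$. Conversely, such an automorphism induces an automorphism of $\Pi$ compatible with the Postnikov invariant, so it lifts to a self-equivalence of $Y$. By Lemma 5, the self-equivalences of $Y$ act on $\theta$ exactly through $U$.

### 5.2. Null-bordant smoothings

Let $x_s\in H^q(Y;\mathbb Z)$ and $x\in H^q(Y;\mathbb F_p)$ be the coordinates on $Q$ dual to $\alpha_s$ and $\theta$.

Let $N$ be a null-bordant smoothing over $B_Y$. Applying (F1) to $S^{2q}$ with its bounding structure gives a null-bordant framed smoothing $X$. Hence Lemma 2(a) applies to $N$.

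All products of two of the classes $x_s,x$ vanish on $[N]$. Since $\nu_*$ is onto, the $x_s$ are a basis of a totally isotropic direct summand $I\subset H^q(N)$, and $x\notin I/pI$. The class $x$ lies in $I^\perp/pI^\perp$. It therefore determines a nonzero isotropic vector
$$\bar x\in(I^\perp/I)\otimes\mathbb F_p .$$

Let $\mathcal N$ be the collection of null-bordant smoothings with $b_q=2r+2$. For $N\in\mathcal N$ we have $I^\perp/I\cong\mathbb H$. So $\bar x=t\bar e$, where $\bar e$ is a primitive isotropic vector of $I^\perp/I$, unique up to sign. This defines
$$t(N)\in\mathbb F_p^\times/\{\pm1\}.$$

**Every value of $t$ occurs.** Fix $t\in\mathbb F_p^\times$. On the framed smoothing $X$, choose $v\in I^\perp$ reducing to $t^{-1}x$. Then $v^2\equiv0\pmod p$.

The lattice $I^\perp/I$ is unimodular, and the image of $v$ in it is nonzero modulo $p$. So we can change $v$ by an element of $pI^\perp$ to arrange that $p^2\mid v^2$. Since the form is even, $v^2=-2p^2j$ for some integer $j$.

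On $X\#W_1$, with new hyperbolic basis $\epsilon,\phi$, put
$$e=v+p(\epsilon+j\phi).$$
Then $I\oplus\mathbb Ze$ is totally isotropic. Its basis is linearly independent modulo $p$ because $x\notin I/pI$. It is linearly independent modulo every other prime because $\epsilon$ has coefficient $p$ in $e$. So $I\oplus\mathbb Ze$ is a direct summand, and hence a lagrangian of a sublattice $E\cong\mathbb H^{r+1}$.

Since $x_s\in E$ and $te$ reduces to $x$, the annihilator of $E$ lies in $\ker\nu_*$. Lemma 2(b) gives $N\in\mathcal N$ with $t(N)=\pm t$.

**The invariant $t(N)$ determines the diffeomorphism type.** Let $N\in\mathcal N$ have $\bar x=t\bar e$. Lift $\bar e$ to $e\in I^\perp$, and adjust $e$ by an element of $I$ so that $te$ reduces to $x$. The $x_s$ together with $e$ form a basis of a lagrangian, which extends to a hyperbolic basis of $H^q(N)$. In this basis the Q-form depends only on $t$.

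The intersection form is even and $\operatorname{Tors}Q$ is cyclic. By Theorem C, members of $\mathcal N$ with the same invariant are diffeomorphic.

**Classification.** Let $N,N'\in\mathcal N$ have invariants $\pm t$ and $\pm t'$. A self-equivalence $g$ of $Y$ with $g_*\theta=\chi\theta$ preserves the span of the $x_s$, and satisfies $g^*x\equiv\chi x$ modulo that span. So composing a smoothing in $\mathcal N$ with $g\times\mathrm{id}$ gives another smoothing in $\mathcal N$, whose invariant is multiplied by $\chi$. Thus $t'\in Ut$ implies that $N$ and $N'$ are diffeomorphic.

Conversely, let $h\colon N\to N'$ be a homotopy equivalence. The maps to $Y$ are Postnikov sections, so $\nu'h\simeq g\nu$ for some self-equivalence $g$ of $Y$. Hence $h^*I'=I$ and $h^*\bar x'=\chi\bar x$ for some $\chi\in U$. The map $h^*$ preserves the intersection form up to sign, so it preserves primitive isotropic vectors. Therefore $t'=\pm\chi t\in Ut$.

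By (F2) and (F3), the manifolds underlying $\mathcal N$ form exactly one stable class. We have shown that, for $N\in\mathcal N$,
$$\mathcal S(N)\cong\mathcal S_h(N)\cong\mathbb F_p^\times/U,$$
a set with $n$ elements. These manifolds are simply connected. By Lemma 2(a) they are stably parallelisable and have hyperbolic intersection form.

By Dirichlet's theorem there are infinitely many choices of $p$. They give different stable classes, because the torsion subgroup of $\pi_2(N)=V$ is $\mathbb Z/p$. This proves Theorem A. ∎
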